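# Gradients vanish at sharp points of RCD spaces: a proof with one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis and Núñez-Zimbrón proved that, on an $\mathsf{RCD}(K,N)$ space, the gradient of a function with Laplacian in $L^p$, $p>N$, vanishes in mean square at every point of finite density whose tangent cones are all sharp. We give a short direct proof, consisting of a heat flow estimate and one integration by parts. It uses no blow-up of functions, no analysis on cones, no rigidity theorem and no iteration. It also shows that one sharp tangent cone suffices, that the density may be infinite, and that the gradient vanishes in the supremum norm.

## 1. Introduction

Let $(X,d,m)$ be an $\mathsf{RCD}(K,N)$ space, with $K\in\mathbb R$, $1\le N<\infty$ and, as usual, $\operatorname{supp}m=X$. Fix $x\in X$ and write $B_r=B_r(x)$. Recall that $u\in D(\Delta)$ means that $u\in W^{1,2}(X)$ and that there is a function $\Delta u\in L^2(X)$ with
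$$
\int\langle\nabla u,\nabla\varphi\rangle\,dm=-\int\varphi\,\Delta u\,dm\qquad\text{for all }\varphi\in W^{1,2}(X).
$$
A tangent cone at $x$ is *sharp* if it is a metric cone, pointed at its vertex, over a space of diameter less than $\pi$.

**Theorem A** (De Philippis–Núñez-Zimbrón [DN, Theorem 1.1]). *Let $u\in D(\Delta)$ with $\Delta u\in L^p(X)$ for some $p>N$. If $\lim_{r\to0}m(B_r)/r^N<\infty$ and every tangent cone at $x$ is sharp, then*
$$
\lim_{r\to0}\frac1{m(B_r)}\int_{B_r}|\nabla u|^2\,dm=0 .
$$

### Previous work

The only proof of Theorem A that I know of is the original one. It has three stages.

1. Harmonic functions on a cone are expanded in eigenfunctions of the cross-section [Hu]. This relies on the theory of RCD cones and of Sobolev spaces on warped products.
2. The nonsmooth Obata theorem [Ket] and spectral convergence [GMS] give an eigenvalue gap, and hence energy decay on sharp cones.
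3. Compactness of the family of tangent cones and stability of the Poisson equation under convergence of spaces [AH] transfer the decay to $X$, where it is iterated.

Two related results are known. Lipschitz bounds for the Poisson equation were obtained by heat flow methods in [JKY, Kel]. When $\Delta u$ is locally Lipschitz, every point is a Lebesgue point of $|\nabla u|^2$; see Honda–Nepechiy [HN, Section 5], who credit Bruè, Pasqualetto and Semola. We use neither result, and prove what we need directly for $\Delta u\in L^p$.

### What is new

We give a simpler proof, which establishes the following stronger statement.

**Theorem B.** *Let $u\in D(\Delta)$ with $\Delta u\in L^p(X)$ for some $p>N$. If*
$$
\liminf_{r\to0}\frac{\operatorname{diam}B_r}{2r}<1, \tag{D}
$$
*then $\|\nabla u\|_{L^\infty(B_r)}\to0$ as $r\to0$.*

**Theorem B implies Theorem A.** Take one tangent cone at $x$, the pointed Gromov–Hausdorff limit of a sequence $(X,d/r_i,x)$ with $r_i\to0$. Let $\delta<\pi$ be the diameter of its cross-section. Two points at distances $s,t\le1$ from the vertex have squared distance at most
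$$
s^2+t^2-2st\cos\delta\le\max\{1,\,2-2\cos\delta\}<4,
$$
since a convex function on $[0,1]^2$ attains its maximum at a corner. Hence $\limsup_i\operatorname{diam}(B_{r_i})/r_i<2$, so (D) holds. The average in Theorem A is at most $\|\nabla u\|^2_{L^\infty(B_r)}$. ∎

**Idea of the proof of Theorem B.** Let $L=\lim_{r\to0}\|\nabla u\|_{L^\infty(B_r)}$, and suppose $L>0$. The heat flow shows that $|\nabla u|$ is close to $L$ on most of $B_r$. By (D), one of the functions $\pm(u-u(x))$ is at most $br$ on $B_r$, for some $b<L$. The part of its graph lying above a suitable cone of slope $a\in(b,L)$ is then a test function. Testing the equation with it shows that $|\nabla u|$ is on average at most about $a$ on a definite fraction of $B_r$, a contradiction.

The heat flow step is a small-scale analogue of Li's mean value theorem for bounded subharmonic functions [Li]. The last step is in the spirit of comparison with cones [CEG] and of Cheeger's construction of lines from generalized linear functions [Ch].

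## 2. Standard facts

We use the usual first-order calculus (linearity, locality and truncation) and four basic properties of RCD spaces. Decreasing $K$, we may assume $K<0$. Let $P_t=e^{t\Delta}$ be the heat semigroup. In this section $c,C>0$ depend only on $K$ and $N$.

**(F1) Bishop–Gromov** [St2, Theorem 2.3]. For $y\in X$ and $0<r\le R\le2$,
$$
m(B_r(y))\ge c\,(r/R)^N\,m(B_R(y)).
$$

**(F2) Sobolev-to-Lipschitz** [AGS1, Theorem 6.2; AGS2]. If $w\in W^{1,2}(X)$ and $|\nabla w|\le A$ a.e., then $w$ has an $A$-Lipschitz representative.

**(F3) Bakry–Émery estimates** [AGS1, Section 6; AGS2, Corollary 2.3]. For $0<t\le1$, almost everywhere,
$$
|\nabla P_tw|^2\le e^{-2Kt}P_t(|\nabla w|^2)\quad(w\in W^{1,2}),\qquad
|\nabla P_tw|^2\le \frac Ct\,P_t(w^2)\quad(w\in L^2).
$$

**(F4) Heat kernel bounds** [St1; JLZ, Theorem 1.2 and Section 2]. For $w\in L^1+L^\infty$ we have $P_tw(y)=\int H_t(y,z)w(z)\,dm(z)$, where $H_t\ge0$ is continuous and $P_t1=1$. For $0<t\le1$,
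$$
H_t(y,z)\le\frac{C\,e^{-d(y,z)^2/(5t)}}{m(B_{\sqrt t}(y))},\qquad\text{and}\qquad
H_t(y,z)\ge\frac{c}{m(B_{\sqrt t}(y))}\ \text{ if }d(y,z)<\sqrt t .
$$

None of these facts concerns singular points. Facts (F2) and (F3) belong to the standard characterization of $\mathsf{RCD}(K,\infty)$ spaces, and (F4) needs only local doubling and Poincaré inequalities.

## 3. Proof of Theorem B

Put
$$
f=\Delta u,\qquad g=|\nabla u|,\qquad \rho=d(x,\cdot),\qquad L_r=\|g\|_{L^\infty(B_r)},\qquad L=\lim_{r\to0}L_r .
$$
The limit exists by monotonicity, and we must show that $L=0$. Since $f\in L^2\cap L^p$, we may assume $2\le p<\infty$, still with $p>N$. Set $\gamma=1-N/p>0$. From now on $c,C>0$ may depend on $X,x,u,p$, but never on radii or times.

If $y\in B_1$, then $B_2(y)\supset B_1$. So (F1) and (F4) give
$$
m(B_r(y))\ge c\,r^N,\qquad H_t(y,z)\le C\,t^{-N/2}e^{-d(y,z)^2/(5t)} \tag{1}
$$
for all $y\in B_1$, $z\in X$ and $r,t\in(0,1]$.

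### Step 1. The gradient has length close to $L$ on most of $B_r$

We show that $L_1<\infty$ and
$$
\lim_{r\to0}\frac1{m(B_r)}\int_{B_r}|g^2-L^2|\,dm=0. \tag{2}
$$

For $0<s\le1$, the second estimate in (F3), Jensen's inequality and (1) give
$$
|\nabla P_sf|\le Cs^{-1/2}\bigl(P_s(|f|^p)\bigr)^{1/p}\le Cs^{\gamma/2-1}\qquad\text{a.e. on }B_1 .
$$
We have $u=P_tu-\int_0^tP_sf\,ds$. The integral converges in $W^{1,2}$, because $\|P_sf\|_{W^{1,2}}\le Cs^{-1/2}\|f\|_{L^2}$. Taking gradients and using the first estimate in (F3), we get for $0<t\le1$
$$
g\le e^{-Kt}\bigl(P_t(g^2)\bigr)^{1/2}+Ct^{\gamma/2}\qquad\text{a.e. on }B_1. \tag{3}
$$

Since $g^2\in L^1$, (1) and dominated convergence show that $P_t(g^2)$ is bounded and continuous on $B_1$. Thus $L_1<\infty$. Taking the essential supremum of (3) over $B_r$ and letting $r\to0$ gives
$$
L\le e^{-Kt}\bigl(P_t(g^2)(x)\bigr)^{1/2}+Ct^{\gamma/2}.
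$$
Hence the function $h=g^2-L^2$ satisfies $\liminf_{t\to0}P_th(x)\ge0$.

On the other hand, for $r\le1$ we can split $X$ into $B_r$ and its complement and use (1) to get
$$
P_t(h^+)(x)\le L_r^2-L^2+Ct^{-N/2}e^{-r^2/(5t)}\|g\|_{L^2}^2 .
$$
Letting $t\to0$ and then $r\to0$ shows that $P_t(h^+)(x)\to0$. Since $|h|=2h^+-h$, it follows that $P_t(|h|)(x)\to0$. By the lower bound in (F4), the average in (2) is at most $CP_{r^2}(|h|)(x)$. This proves (2).

### Step 2. A one-sided bound on $u$

Suppose from now on that $L>0$.

We first localize (F2): *for $r\le1/4$, the function $u$ has an $L_{4r}$-Lipschitz representative on $B_r$.* Let $A=L_{4r}>0$, and choose $k\in\mathbb R$ such that $|u-k|<Ar$ on a subset of $B_r$ of positive measure. Set
$$
\psi=A(4r-\rho)^+,\qquad w=\max\{-\psi,\min\{u-k,\psi\}\}.
$$
Then $w\in W^{1,2}(X)$ and $|\nabla w|\le A$ a.e., so by (F2) we may take $w$ to be $A$-Lipschitz. Since $|w|<Ar$ somewhere in $B_r$, we have $|w|<3Ar<\psi$ throughout $B_r$. Therefore $u-k=w$ a.e. on $B_r$, as claimed. We use the continuous representative of $u$ on $B_{1/4}$.

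By (D), there are $\theta\in(0,1)$ and a sequence of radii $r\to0$ with $\operatorname{diam}B_r\le2\theta r$. Fix numbers $a,b$ with
$$
\theta L<b<a<L .
$$
In the rest of the proof $r\le 1/4$ belongs to this sequence and is so small that $\theta L_{4r}\le b$ and $L_{4r}\le2L$. Then $\sup_{B_r}u-\inf_{B_r}u\le2br$. So for a suitable sign, which may depend on $r$, the function $v=\pm(u-u(x))$ satisfies
$$
-2L\rho\le v\le br\qquad\text{on }B_r. \tag{4}
$$

### Step 3. The test function

Define
$$
\varphi=\bigl(v-br+a(r-\rho)\bigr)^+\ \text{ on }B_r,\qquad \varphi=0\ \text{ outside }B_r,
$$
and let $E=\{\varphi>0\}\subset B_r$.

The function $\varphi$ is Lipschitz on $B_r$, and the upper bound in (4) gives $0\le\varphi\le a(r-\rho)^+$. Hence $\varphi$ is Lipschitz on $X$ with bounded support, and so lies in $W^{1,2}(X)$.

The lower bound in (4) gives $\varphi\ge(a-b)r-3L\rho$ on $B_r$. Thus $E\supset B_{\kappa r}$, where $\kappa=(a-b)/(3L)\in(0,1)$. By (F1),
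$$
m(E)\ge c\,\kappa^N m(B_r). \tag{5}
$$

Almost everywhere, $\nabla\varphi=\nabla v-a\nabla\rho$ on $E$ and $\nabla\varphi=0$ outside $E$. Since $|\nabla v|=g$ and $|\nabla\rho|\le1$,
$$
2\langle\nabla v,\nabla\varphi\rangle\ge2g^2-2ag\ge g^2-a^2\qquad\text{a.e. on }E .
$$
Testing $\Delta u=f$ with $\varphi$ therefore yields
$$
\int_E(g^2-a^2)\,dm\le2\Bigl|\int f\varphi\,dm\Bigr|\le2ar\int_{B_r}|f|\,dm .
$$
Add $\int_E(L^2-g^2)\,dm$ to both sides, divide by $m(B_r)$, and use (5):
$$
c\,\kappa^N(L^2-a^2)\le\frac1{m(B_r)}\int_{B_r}|g^2-L^2|\,dm+\frac{2ar}{m(B_r)}\int_{B_r}|f|\,dm .
$$

The left side is a positive constant. As $r\to0$, the first term on the right tends to $0$ by (2). By Hölder's inequality and (1), the second is at most
$$
2ar\,m(B_r)^{-1/p}\|f\|_{L^p}\le Cr^\gamma,
$$
which also tends to $0$. This contradiction shows that $L=0$. ∎

## 4. Remarks

These remarks are not needed for the proofs above.

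**1. Condition (D) holds whenever one tangent space at $x$ contains no line.** If (D) fails, then $\operatorname{diam}(B_r)/r\to2$. In any tangent space $(Z,o)$, each closed ball $\overline B_R(o)$ then contains two points at distance $2R$. Geodesics from $o$ to these points form a segment with midpoint $o$. Letting $R\to\infty$, the Arzelà–Ascoli theorem gives a line through $o$.

Colding and Naber [CN, Theorem 1.2] construct noncollapsed Ricci limits with a point at which some tangent cones are sharp and others split off a line. Theorem B applies at such a point, while Theorem A does not.

**2. Local solutions are also covered.** After rescaling, suppose that $u\in W^{1,2}(B_4)$ has Laplacian in $L^2(B_4)\cap L^p(B_4)$. Take a Lipschitz function $\eta$ with bounded Laplacian, supported in $B_4$ and equal to $1$ on $B_2$ [MN, Lemma 3.1]. Then $\eta u\in D(\Delta)$, and $f=\Delta(\eta u)$ lies in $L^2(X)\cap L^p(B_2)$. This is all the proof needs: by (1), the part of $f$ outside $B_2$ contributes at most $Cs^{-N/2}e^{-1/(5s)}\|f\|_{L^2}^2\le C$ to $P_s(f^2)$ on $B_1$.

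**3. Rates.** When all tangent cones are sharp, the iteration in [DN] also yields a power rate of decay. That rate is not part of Theorem A, and none is claimed here.

## References

[AGS1] L. Ambrosio, N. Gigli, G. Savaré, *Metric measure spaces with Riemannian Ricci curvature bounded from below*, Duke Math. J. 163 (2014), 1405–1490.

[AGS2] L. Ambrosio, N. Gigli, G. Savaré, *Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds*, Ann. Probab. 43 (2015), 339–404.

[AH] L. Ambrosio, S. Honda, *Local spectral convergence in $\mathsf{RCD}^*(K,N)$ spaces*, Nonlinear Anal. 177 (2018), 1–23.

[Ch] J. Cheeger, *Differentiability of Lipschitz functions on metric measure spaces*, Geom. Funct. Anal. 9 (1999), 428–517.

[CN] T. H. Colding, A. Naber, *Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications*, Geom. Funct. Anal. 23 (2013), 134–148.

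[CEG] M. G. Crandall, L. C. Evans, R. F. Gariepy, *Optimal Lipschitz extensions and the infinity Laplacian*, Calc. Var. Partial Differential Equations 13 (2001), 123–139.

[DN] G. De Philippis, J. Núñez-Zimbrón, *The behavior of harmonic functions at singular points of RCD spaces*, Manuscripta Math., doi:10.1007/s00229-021-01365-9; arXiv:1909.05220.

[GMS] N. Gigli, A. Mondino, G. Savaré, *Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows*, Proc. Lond. Math. Soc. 111 (2015), 1071–1129.

[HN] S. Honda, A. Nepechiy, *Locally homogeneous RCD spaces*, arXiv:2404.02390.

[Hu] X.-T. Huang, *On the asymptotic behavior of the dimension of spaces of harmonic functions with polynomial growth*, J. Reine Angew. Math., doi:10.1515/crelle-2018-0029; arXiv:1705.05008.

[JKY] R. Jiang, P. Koskela, D. Yang, *Isoperimetric inequality via Lipschitz regularity of Cheeger-harmonic functions*, J. Math. Pures Appl. 101 (2014), 583–598.

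[JLZ] R. Jiang, H. Li, H. Zhang, *Heat kernel bounds on metric measure spaces and some applications*, Potential Anal. 44 (2016), 601–627; arXiv:1407.5289.

[Kel] M. Kell, *A note on Lipschitz continuity of solutions of Poisson equations in metric measure spaces*, arXiv:1307.2224.

[Ket] C. Ketterer, *Obata's rigidity theorem for metric measure spaces*, Anal. Geom. Metr. Spaces 3 (2015), 278–295.

[Li] P. Li, *Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature*, Ann. of Math. 124 (1986), 1–21.

[MN] A. Mondino, A. Naber, *Structure theory of metric measure spaces with lower Ricci curvature bounds*, J. Eur. Math. Soc. 21 (2019), 1809–1854.

[St1] K.-T. Sturm, *Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality*, J. Math. Pures Appl. 75 (1996), 273–297.

[St2] K.-T. Sturm, *On the geometry of metric measure spaces. II*, Acta Math. 196 (2006), 133–177.
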